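\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}
\title{Bridge numbers of connected sums of spatial graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schubert proved that bridge number minus one is additive under connected sum of knots. We show that this fails for graphs in $S^3$, and we determine the extent of the failure up to an additive constant:
\begin{itemize}
\item Every knot $K$ can be tied into an edge of some $\theta$--curve $\theta$ so that $b(\theta\# K)=b(\theta)$.
\item A connected sum $G$ of irreducible graphs $G_1,\dots,G_m$ satisfies $b(G)\geq \frac{2^{m-1}}{2^m-1}\sum b(G_i)-C_m$, where $C_m$ depends only on $m$.
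\item For every $m$, the coefficient $\frac{2^{m-1}}{2^m-1}$ is the best possible.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction}

The basic theorem about the bridge number of knots is Schubert's formula $b(K_1\# K_2)=b(K_1)+b(K_2)-1$ \cite{Sb}, of which Schultens gave a short proof \cite{Sc}. Bridge position for graphs has been studied by Goda \cite{G}, Motohashi \cite{M}, Hayashi and Shimokawa \cite{HS}, and Ozawa \cite{O}. Taylor and Tomova classified the bridge surfaces of certain graphs in compressionbodies \cite{TT1}, as a step towards a theory of thin position for graphs. They later used thin position to construct invariants of graphs which are additive under sums \cite{TT2}, and to bound the bridge number of a composite genus two graph from below in terms of the number of its prime factors \cite{TT3}.

This leaves the question of what becomes of Schubert's formula itself. How small can the bridge number of a connected sum of graphs be, compared with the bridge numbers of the summands? The same question has been studied for the tunnel number \cite{SS1} and the width \cite{SS2, BT} of knots, neither of which is additive.

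We answer it here. Informally: one summand can run along an edge of another and absorb the bridges of that edge, but it needs two of its own bridges for each bridge that it absorbs. Thus a sum of two graphs can lose one third of the total bridge number, a sum of many graphs can lose almost one half, and nothing worse can happen. The loss is already unbounded for the sum of a $\theta$--curve and a knot.

The examples come from Schubert's swallow-follow construction. For the lower bound we simplify the summing spheres with respect to a height function. The two moves used for this in Proposition \ref{Prop: normal} are those of Schultens \cite{Sc}, adapted to punctured spheres and graphs; other adaptations appear in \cite{B, O}. The idea of re-embedding a submanifold while preserving height is taken from Scharlemann and Schultens \cite{SS2}. We prove what we need of these techniques, and the only theorem we quote is Schubert's. We do not find the best additive constants, and our lower bound does not cover sums along trivalent vertices.

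\section{Definitions}

\subsection{Trivial tangles and bridge spheres}
A \defn{spatial graph} is a finite graph $G$, tamely embedded in $S^3$, with no vertices of valence 0 or 1. It need not be connected, and it may have circle components. We add and forget vertices of valence 2 as convenient. A \defn{puncture} of a surface transverse to $G$ is a point in which it meets $G$. We call $G$ \defn{irreducible} if no sphere in $S^3$ has exactly one puncture.

A forest $T$ properly embedded in a 3--ball $B$ is a \defn{trivial tangle} if its components lie in pairwise disjoint properly embedded discs, one for each component. The \defn{core} of a component is the subtree spanned by its interior vertices. The core of an arc is any one interior point. A \defn{bridge sphere} for $G$ is a sphere which divides $(S^3,G)$ into two trivial tangles. Let $\beta(G)$ be the least number of punctures of a bridge sphere. The \defn{bridge number} is $b(G)=\beta(G)/2$. This is the notion of bridge position used in \cite{O}, and for knots it is the usual one.

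\subsection{Connected sums}
Let $X\subset S^3$ be a compact connected 3--manifold whose boundary consists of twice-punctured spheres. Cap each of these spheres with a ball containing a trivial arc. The resulting spatial graph $G_X$ is the \defn{closure} of $X$. We say that $G$ is a \defn{connected sum} of $G_1,\dots,G_m$ if there is a union $\Q$ of $m-1$ disjoint twice-punctured spheres which cuts $S^3$ into pieces whose closures are $G_1,\dots,G_m$.

\subsection{Monotone graphs}
Write $S^3=B_-\cup (S^2\times I)\cup B_+$, where $B_\pm$ are balls, and let $h$ be the projection of $S^2\times I$ to $I$. The spheres $h^{-1}(t)$ are \defn{levels}. A graph in the interior of $S^2\times I$ is \defn{monotone with $n$ edges} if it has been subdivided into $n$ edges so that $h$ is strictly monotone on each edge and every vertex is a local maximum (a \defn{top}) or a local minimum (a \defn{bottom}) of $h|_G$.

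In this situation $\beta(G)\leq n$. Indeed, we can pull the tops up and the bottoms down along monotone arcs until some level separates them, and that level is a bridge sphere. Conversely, if $G$ has a bridge sphere with $n$ punctures for which every core is a point, then $G$ can be made monotone with $n$ edges.

If $G$ is monotone and $X$ is as above, a \defn{strand} of $X$ is a component of the intersection of $X$ with an edge. We write $n(X)$ for the number of strands.

\section{The Main Result}

\begin{theorem}[Main Theorem]\label{Main}
For each $m$ there is a constant $C_m$ with the following property. If $G$ is a connected sum of irreducible spatial graphs $G_1,\dots,G_m$, then
\[
b(G)\ \geq\ \frac{2^{m-1}}{2^m-1}\,\sum_{i=1}^m b(G_i)\ -\ C_m .
\]
For no $m$ does this remain true with a larger coefficient, whatever the additive constant.
\end{theorem}

For two summands we can be more precise.

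\begin{theorem}\label{Two}
\begin{enumerate}
\item There is a constant $C$ such that, if $G_1$ and $G_2$ are irreducible with bridge numbers $b_1\geq b_2$, then
\[
\max\{b_1,\ b_2+b_1/2\}-C\ \leq\ b(G_1\# G_2)\ \leq\ b_1+b_2+1 .
\]
\item For each $k\geq 1$ there is a $\theta$--curve $\theta_k$ with $b(\theta_k)=2k$, having an edge along which the sum with any knot $K$ satisfies
\[
2k\ \leq\ b(\theta_k\# K)\ \leq\ \max\{2k,\ b(K)+k\}.
\]
In particular, $b(\theta_k\# K)=b(\theta_k)$ whenever $b(K)\leq k$.
\end{enumerate}
\end{theorem}

Part (2) shows that the lower bound in part (1) is sharp, up to an additive constant, for all sizes of $b_1$ and $b_2$.

\begin{remark}
Irreducibility cannot be omitted, since a knot tied in an edge which punctures a once-punctured sphere can be untied. Also, $\theta_k\# K$ is the trivalent vertex sum of $\theta_k$ with a $\theta$--curve having $K$ as a cycle. So bridge number fails to be additive under vertex sum too, again by an unbounded amount.
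\end{remark}

From now on, $O(1)$ denotes a quantity bounded in terms of the number $m$ of summands alone.

\section{Preliminary Lemmas}

\begin{lemma}\label{Lem: tangles}
\begin{enumerate}
\item Gluing two trivial tangles along discs in their boundaries, each having at most one puncture, produces a trivial tangle.
\item Let $T'$ be obtained from a properly embedded forest $T\subset B$ by contracting an edge which joins interior vertices. Then $T$ is trivial if and only if $T'$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may take the gluing discs to be small. Then the discs containing the components miss them, except that a disc containing a puncture meets the gluing disc in a diameter. Rotate so that the two diameters match.

(2) We claim that $T$ is trivial if and only if its components lie in disjoint balls such that each ball meets $\partial B$ in a disc, and each ball minus a regular neighborhood of the core is a product $S^2\times I$ meeting $T$ in vertical arcs. Given the disc containing a component, such a ball is a regular neighborhood of the component together with all but one of its complementary regions in the disc. Conversely, a regular neighborhood of a core meets $T$ in a trivial tree, so each of the balls is a trivial tangle, and (1) applies. The condition in the claim is not affected by contracting an edge of a core.
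\end{proof}

\begin{lemma}\label{Lem: basic}
Let $G$ and $G'$ be spatial graphs.
\begin{enumerate}
\item If $\ell$ is a cycle of $G$, then $\beta(\ell)\leq\beta(G)$.
\item If $e$ is an edge with distinct endpoints, then $\beta(G)\leq \beta(G/e)$.
\item A bridge sphere can be made to meet a given edge by adding at most two punctures.
\item $\beta(G\# G')\leq \beta(G)+\beta(G')+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A bridge sphere for $G$ is one for $\ell$, which gives (1). Lemma \ref{Lem: tangles}(2) gives (2).

For (3), suppose that the edge misses the bridge sphere. Join it to the sphere by an arc which lies in the disc containing its component and is otherwise disjoint from $G$. Push the sphere along this arc and across the edge. On one side a tree and its disc are each cut in two, and the other side gains a trivial arc.

For (4), use (3) to make minimal bridge spheres for $G$ and $G'$ meet the edges along which the sum is taken. Form the sum at punctures of these spheres. This removes two punctures, and the connected sum of the spheres is a bridge sphere by Lemma \ref{Lem: tangles}(1).
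\end{proof}

\section{Tubes}\label{Sec: tubes}

Throughout this section, $G$ is monotone with $n$ edges and $\Q$ is a union of disjoint twice-punctured spheres missing the vertices.

\subsection{Simplifying the spheres}
We say that $(G,\Q)$ is \defn{in position} if $\Q\cap B_\pm$ consists of discs, called \defn{caps}, all critical points of $h|_\Q$ are saddles, and the saddles and punctures have distinct heights.

\begin{lemma}\label{Lem: push}
Suppose that $\Q\cap B_\pm$ consists of discs and that $h|_\Q$ is Morse. Then $\Q$ can be isotoped into position without moving $G$ or changing the number of saddles.
\end{lemma}

\begin{proof}
Make the heights generic and consider the highest local maximum of $h|_\Q$. As a level rises, a component of its complement in $\Q$'s exterior can disappear only at a local maximum. So there is an ascending arc from our maximum to $B_+$ with interior disjoint from $G\cup\Q$. Push the maximum along this arc into $B_+$. Repeat, and treat the minima in the same way.
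\end{proof}

At a saddle of a sphere $Q\subset\Q$, two level circles are joined by a band to form a third. We call the two circles the \defn{legs} and the third the \defn{trunk}. The band lies on one side of $Q$, which is the \defn{outer side} of the saddle. The other side of $Q$ is its \defn{inner side}.

Collapsing each cap, and each component of each level set of $h|_Q$, to a point gives a tree $\tau(Q)$. Its leaves are the caps and its other vertices are the saddles. We also use the words leg and trunk for the corresponding edges of $\tau(Q)$. The punctures give two points of $\tau(Q)$. The edges which meet the path between these points are the \defn{segments} of $Q$.

We will use the following move. Suppose that, after a level-preserving isotopy, $W=c\times[t_0,t_1]$ is a vertical annulus disjoint from $G$, near which $\Q$ is vertical. On one side of $W$, reparametrize height by an increasing diffeomorphism of $[t_0,t_1]$, and taper this to the identity in a collar of $W$. We call this \defn{sliding along $W$}. It keeps $G$ monotone with $n$ edges, and it neither creates nor destroys critical points of $h|_\Q$.

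\begin{proposition}[{cf. \cite{Sc}}]\label{Prop: normal}
After an isotopy of the pair $(G,\Q)$, the graph is still monotone with $n$ edges, the pair is in position, and each sphere $Q\subset\Q$ satisfies the following.
\begin{enumerate}
\item Both legs of every saddle are segments, and its trunk ends at a cap.
\item One of the two balls bounded by $Q$ meets every level in a nonempty connected set. The other ball $Z$ meets every regular level in discs.
\end{enumerate}
Moreover, all tops lie above, and all bottoms lie below, the saddles and punctures of $\Q$.
\end{proposition}

\begin{proof}
Among all isotopic pairs in position with $G$ monotone with $n$ edges, choose one with the fewest saddles. Such pairs exist by Lemma \ref{Lem: push}.

\textbf{Claim 1:} No saddle has an unpunctured leg which ends at a cap.

Suppose that such a leg $A$ runs from a saddle at height $t$ up to a cap in $B_+$. Make $A$ vertical by a level-preserving isotopy, and push it slightly to the inner side of the saddle. The resulting annulus $W$ avoids the band, so it extends down to a height $t-2\epsilon$ while remaining disjoint from $G\cup\Q$. Consider the column on the side of $W$ not containing $A$. Near its top, this column misses $G$ and meets $\Q$ in vertical annuli. By sliding along $W$, we may assume that this is so at all heights above $t-\epsilon$.

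The union of $A$ and its cap now cobounds a ball with a level disc. This ball misses $G$, and its interior meets $\Q$ in discs. Push these discs down until they lie below height $t$, each with a single maximum. The ball is then empty, so we can push $A$ and its cap down across it and cancel the saddle. Lemma \ref{Lem: push} now gives a pair in position with fewer saddles, a contradiction. \qed (Claim 1)

Suppose that some saddle is not on the path in $\tau(Q)$ between the punctures, and take one as far from the path as possible. Two of its edges are unpunctured and end at caps. One of them is a leg, contrary to Claim 1. So every saddle lies on the path. Its remaining edge is unpunctured and ends at a cap, so by Claim 1 it is the trunk. This proves (1).

\textbf{Claim 2:} All saddles of $Q$ have the same inner side.

If not, some segment joins saddles $\sigma_-$ and $\sigma_+$, at heights $t_-<t_+$, which have different inner sides. This segment is unpunctured and is a leg of both. Make it vertical, with level circle $c$, so that the two bands are attached at different places on $c$. They are attached from opposite sides of $c$.

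Choose a circle $c'$ close to $c$ which crosses $c$ twice and passes the foot of each band on the side away from that band. For small $\epsilon$, the annulus $W=c'\times[t_--\epsilon,t_++\epsilon]$ misses $G$, meets $\Q$ in two vertical arcs, and separates $\sigma_-$ from $\sigma_+$. Slide along $W$ until $\sigma_-$ is higher than $\sigma_+$.

The band of $\sigma_+$ now joins the former trunk of $\sigma_-$, which meets $W$, to a circle which is disjoint from $W$. So that trunk has become a leg. It is unpunctured and ends at a cap, contrary to Claim 1. \qed (Claim 2)

Let $Z$ be the ball on the common inner side and let $Y$ be the other ball. (If $Q$ has no saddles, let $Z$ be either ball.) When a level passes a saddle of $Q$ from the legs to the trunk, its intersection with $Y$ is cut along an arc joining distinct boundary circles. This does not change the number of components. Therefore each component of $Y\cap(S^2\times I)$ meets every level in a nonempty connected set. Each component of $B_\pm-Q$ meets $\partial B_\pm$ in a connected set, and $Y$ is connected, so there is only one such component. The complement of a connected subsurface of a sphere is a union of discs. This proves (2).

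Finally, pull the tops up and the bottoms down along monotone arcs missing $\Q$, as in Lemma \ref{Lem: push}.
\end{proof}

We call the ball $Z$ the \defn{tube} of $Q$, and the discs in which it meets regular levels its \defn{level discs}. Thus $Z$ is a thickening of the tree $\tau(Q)$: the segments form a zigzag, and a trunk is attached at each turn. The punctures lie on the first and last segments. Along any other segment all level discs have the same number of punctures, which we call the \defn{weight} of the segment. A ball obtained by cutting $Z$ along level discs in segments of weight one is a \defn{subtube}. We count $Z$ itself as a subtube.

\subsection{Closing up tubes}

\begin{lemma}\label{Lem: close}
Let $X$ be the complement of the interiors of disjoint balls $Y_1,\dots,Y_q$, and suppose that the complement of each $Y_j$ is a subtube. Then $\beta(G_X)\leq n(X)+3q$.
\end{lemma}

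\begin{proof}
Let $Z$ be the subtube complementary to $Y_1$. There is an embedding of $Z$, preserving orientation and height, onto a thin neighborhood of a zigzag with trunks which is drawn without crossings in a vertical plane. To obtain it, cut $Z$ along a level disc in each segment, embed the pieces in the standard way, and reglue them. The regluing is possible because every orientation-preserving diffeomorphism of a disc is isotopic to the identity.

Join the two punctures of $\partial Z$ by an arc which passes in front of the plane and has at most two extrema. This arc and the zigzag form a knot with a single overpass, which is unknotted. So the arc is trivial in the ball complementary to $Z$. We have capped off $\partial Y_1$ at the cost of at most three strands.

The balls $Y_2,\dots,Y_q$ lie in $Z$ and are carried along by the embedding. Each still meets every level in a connected set. Hence its complement still meets the regular levels in discs, arranged in the same zigzag, and we can repeat the construction. In the end $G_X$ is monotone with at most $n(X)+3q$ edges.
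\end{proof}

\begin{lemma}\label{Lem: row}
Let $R$ be a ball with twice-punctured boundary. Suppose that disjoint discs $D_1,\dots,D_k$ cut $R$ into a row of trivial tangles $W_0,\dots,W_k$, with one puncture of $\partial R$ on $W_0$ and the other on $W_k$. Then
\[
\beta(G_R)\leq 3+\sum_{|D_i\cap G|\geq 2}|D_i\cap G| .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{Lem: tangles}(1), we may discard the discs having fewer than two punctures. Let $D_0$ and $D_{k+1}$ be small discs in $\partial R$ about its punctures. Re-embed $R$, preserving orientation, so that $D_0,\dots,D_{k+1}$ lie in order along a line in a sphere $S$ and the $W_i$ are standard arches lying alternately above and below $S$. Filling in the space beneath an arch gives a ball which meets $S$ in a disc and is still a trivial tangle.

Extend the two ends of the graph across $S$ and join them in front of the arches. This takes one bridge arc if the ends arrive on the same side of $S$, and two otherwise. As in Lemma \ref{Lem: close}, the result is $G_R$. The sphere $S$ is a bridge sphere for it, with at most three punctures outside $D_1\cup\dots\cup D_k$.
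\end{proof}

\section{A special summand}

The next proposition estimates a summand which lies inside the tubes of all the spheres adjacent to it.

\begin{proposition}\label{Prop: sink}
Let $(G,\Q)$ be as in Proposition \ref{Prop: normal}, where $\Q$ has $m-1$ components. Let $X$ be a piece of $S^3$ cut along $\Q$, with boundary spheres $Q_1,\dots,Q_r$. Suppose that $X$ lies in the tube of every $Q_j$ and that $G_X$ is irreducible. Let $u$ be the total number of segments of $Q_1,\dots,Q_r$. Then $n(X)=p+s$ for some integers $p,s\geq 0$ satisfying
\[
u\leq s+p/2+O(1) \qquad\text{and}\qquad \beta(G_X)\leq p+O(1).
\]
\end{proposition}

\begin{proof}
Let $Z_j$ be the tube of $Q_j$ and let $Y_j$ be the complementary ball. For $k\neq j$, the ball $Y_k$ lies in $Z_j$ and meets every level in a connected set. It therefore follows a monotone path in $\tau(Q_j)$, and such a path contains only one segment.

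Call a segment of $Q_j$ \defn{occupied} if it is the first or the last segment, or if its level discs meet some $Y_k$ with $k\neq j$. There are at most $r+1$ occupied segments in $Q_j$. Call a segment \defn{good} if neither it nor an adjacent segment is occupied. All but $O(1)$ of the $u$ segments are good, and the good segments form $O(1)$ runs of consecutive segments.

The level discs of a good segment of $Q_j$, and those of the two trunks adjacent to it, miss every $Y_k$ with $k\neq j$. So each of these discs is an entire component of the intersection of $X$ with a level. A strand passing through the segment stays in these discs, since it is monotone. It follows that \emph{no strand passes through two good segments}.

No good segment has weight zero, for one of its level discs together with half of $Q_j$ would give a sphere meeting $G_X$ once. Let $s$ be the number of good segments of weight one, and put $p=n(X)-s$. Every other good segment carries at least two of the remaining $p$ strands. Hence there are at most $s+p/2$ good segments, which is the first inequality.

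For the second, consider each run containing at least two segments of weight one. Cut $X$ along a level disc in the first such segment of the run and a level disc in the last. This cuts $X$ into $O(1)$ pieces. Each cutting disc extends, across the ball which caps $Q_j$, to a sphere meeting $G_X$ twice, and these spheres can be taken disjoint. So $G_X$ is a connected sum of the closures of the pieces. There are two kinds of piece.

\textbf{Case 1:} The piece is the ball $R$ between the two cutting discs of a run.

Cut $R$ along one level disc in each intermediate segment. Each resulting ball consists of a trunk and parts of its two legs. It contains only tops or only bottoms, so it is a trivial tangle. By Lemma \ref{Lem: row}, $\beta(G_R)$ is at most $3$ plus the number of strands passing through intermediate segments of weight at least two.

\textbf{Case 2:} The piece $X'$ is not of this form.

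Each boundary sphere of $X'$ bounds a subtube containing $X'$. By Lemma \ref{Lem: close}, $\beta(G_{X'})\leq n(X')+O(1)$.

A strand through an intermediate segment of $R$ lies entirely in $R$, and no strand crosses two cutting discs. So these estimates count each strand of $X$ at most once. They do not count the strands through intermediate segments of weight one, of which there are $s-O(1)$. Lemma \ref{Lem: basic}(4) now gives $\beta(G_X)\leq n(X)-s+O(1)$.
\end{proof}

\section{The proofs of Theorems \ref{Main} and \ref{Two}}

\subsection{The lower bounds}
Put $\lambda_m=(2^m-1)/2^{m-1}$. These numbers increase with $m$, and they satisfy $\lambda_1=1$ and $\lambda_m=1+\lambda_{m-1}/2$. We prove by induction on $m$ that
\begin{equation}\label{Eq: goal}
\sum_{i=1}^m\beta(G_i)\leq \lambda_m\,\beta(G)+O(1).
\end{equation}
There is nothing to prove for $m=1$, so let $m\geq 2$.

Start with a minimal bridge sphere for $G$. By Lemma \ref{Lem: basic}(3), we can make it meet every edge which meets $\Q$. It then has $n\leq\beta(G)+4(m-1)$ punctures, and the cores can be taken disjoint from $\Q$. Contract each core to a point. The summands remain irreducible, and by Lemma \ref{Lem: basic}(2) their bridge numbers do not decrease. So we may assume that $G$ is monotone with $n$ edges, and it suffices to prove \eqref{Eq: goal} with $n$ in place of $\beta(G)$.

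Apply Proposition \ref{Prop: normal}. In the tree dual to $\Q$, direct each edge towards the tube of its sphere. A finite directed tree has a sink. The corresponding piece $X$ satisfies the hypotheses of Proposition \ref{Prop: sink}, and we use the notation of that proposition and its proof.

Let $u_j$ be the number of segments of $Q_j$. The punctures of $Q_j$ are joined by an arc in $Q_j$ which runs along the segments and has one extremum at each saddle. Pushed into $Z_j$, it is a trivial arc made of $u_j$ monotone pieces. Therefore
\[
\beta(G_{Y_j})\leq n(Y_j)+u_j .
\]
Put $y=\sum_j n(Y_j)$, so that $p+s+y=n+2r$. Proposition \ref{Prop: sink} gives
\begin{equation}\label{Eq: two}
\beta(G_X)\leq p+O(1)\qquad\text{and}\qquad \sum_{j=1}^r\beta(G_{Y_j})\leq y+s+p/2+O(1).
\end{equation}

The graph $G_X$ is one of the $G_i$. The others are distributed among the graphs $G_{Y_j}$, each of which is a connected sum of at most $m-1$ of them. By the inductive hypothesis and \eqref{Eq: two},
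\begin{align*}
\sum_{i=1}^m\beta(G_i)&\leq p+\lambda_{m-1}\,(y+s+p/2)+O(1)\\
&=\lambda_m\,p+\lambda_{m-1}(y+s)+O(1)\ \leq\ \lambda_m\, n+O(1).
\end{align*}
This proves the inequality of Theorem \ref{Main}.

When $m=2$, the estimates \eqref{Eq: two} give
\[
n\geq\beta(G_X)-O(1)\qquad\text{and}\qquad n\geq \beta(G_{Y_1})+\beta(G_X)/2-O(1).
\]
If $G_X=G_1$, these are the lower bounds in Theorem \ref{Two}(1). If $G_X=G_2$, the second inequality implies both bounds, since $b_1\geq b_2$. The upper bound is Lemma \ref{Lem: basic}(4). \qed

\subsection{The $\theta$--curves}
Take a 2--bridge sphere for the trefoil. The \defn{trefoil block} is the trivial tangle above this sphere, together with two disjoint twice-punctured discs in its boundary. These discs are neighborhoods of arcs in the sphere which are parallel to the two lower bridges.

Suppose that $q$ trefoil blocks are glued in a row along these discs, and that the two punctures at each end of the row are joined by an arc in their disc. The result is a connected sum of $q$ trefoils. By Schubert's formula it has bridge number $q+1$.

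Fix a row of $2k-1$ trefoil blocks. At each end attach a ball containing a trivial tripod, two of whose edges end at the punctures of the end disc. This gives a ball $Z$ with twice-punctured boundary. Its closure is a $\theta$--curve $\theta_k$, and the capping arc lies in an edge $e$. The cycle $\ell$ which does not contain $e$ has bridge number $2k$.

Let $K$ be a knot and put $j=\max\{k,b(K)\}$. Choose a bridge sphere $S$ for $K$ with $2j$ punctures. A thin solid torus $V$ about $K$ meets $S$ in discs $D_1,\dots,D_{2j}$, numbered in order along $K$. Place the $2k-1$ blocks in the balls of $V$ between $D_1$ and $D_{2k}$. In the rest of $V$, place the two tripods and join them along $K$ by an arc meeting each of $D_{2k+1},\dots,D_{2j}$ once. (If $j=k$, the two tripods form a single trivial tree in the one remaining ball.)

The resulting graph is $\theta_k\# K$, summed along $e$, since the closure of the ball complementary to $Z$ is $K$. Each ball of $V$ cut along $S$ contains a trivial tangle and is a neighborhood of a bridge of $K$. So $S$ is a bridge sphere for the graph, with $4k+(2j-2k)$ punctures. Hence
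\[
b(\theta_k\# K)\leq k+j=\max\{2k,\ b(K)+k\}.
\]
On the other hand, $b(\theta_k\# K)\geq b(\ell)=2k$ by Lemma \ref{Lem: basic}(1). Taking $K$ to be the unknot shows that $b(\theta_k)=2k$. This proves Theorem \ref{Two}(2). \qed

\subsection{Sharpness of the coefficient}
We iterate a similar construction. Let $G$ be monotone with $n$ edges. Let $\alpha\subset G$ be an arc which contains $q$ tops and bottoms, all of valence 2 and all in its interior. Let $Z$ be a thin ball about $\alpha$, and replace $\alpha$ inside $Z$ as follows.
\begin{itemize}
\item Put a trefoil block, with two extrema, at each turn of $\alpha$.
\item Join consecutive blocks by two parallel monotone strands, and close up the two ends of the row to form a knot $\ell$.
\item Join one puncture of $\partial Z$ to $\ell$ by a short edge. Join the other puncture by a short edge to a small meridian circle of $\ell$.
\end{itemize}

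The new graph is $G\# H$, where $H$ is a handcuff graph whose loops are $\ell$ and its meridian. A sphere meeting $H$ once would separate these two linked loops, so $H$ is irreducible. By Lemma \ref{Lem: basic}(1), $b(H)\geq b(\ell)=q+1$.

The configurations at the two ends of $Z$ do not depend on $q$. So there is a universal constant $c$ such that $G\# H$ is monotone with at most $n+q+c$ edges. We may also choose $c$ so that the arc obtained from $\ell$ by deleting a neighborhood of its trivalent vertex has between $2q$ and $2q+c$ extrema. We use this arc as the next $\alpha$.

Begin with a knot $G_1$ of bridge number $t$, in minimal bridge position, and an arc containing all $2t$ of its extrema. Apply the construction $m-1$ times. This gives a connected sum $G$ of $G_1$ and irreducible handcuff graphs $G_2,\dots,G_m$. At the $i$th step, $2^it\leq q\leq 2^it+O(1)$. Therefore
\[
\sum_{i=1}^m b(G_i)\ \geq\ t+\sum_{i=1}^{m-1}2^it\ =\ (2^m-1)\,t,
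\]
whereas
\[
b(G)\ \leq\ \frac12\Big(2t+\sum_{i=1}^{m-1}2^it\Big)+O(1)\ =\ 2^{m-1}t+O(1).
\]
Since $t$ is arbitrary, the coefficient in Theorem \ref{Main} cannot be increased. \qed

\end{document}
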